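\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,bm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cm}{\bm{\nu}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\pair}[2]{\bigl\langle #1,\,#2\bigr\rangle}
\DeclareMathOperator{\Div}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the statistical vanishing viscosity limit]{A short proof of the vanishing viscosity limit for statistical solutions of the incompressible Navier--Stokes equations}
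\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fjordholm, Mishra and Weber proved that statistical solutions of the incompressible Navier--Stokes equations which obey a weak scaling assumption converge, along a subsequence of vanishing viscosities, to a statistical solution of the Euler equations. We give a short proof of this theorem. For any divergence free field, the divergence theorem identifies the second order longitudinal structure function with the energy removed by a box filter, and the third order one with the energy flux through a parabolic filter. The energy inequality bounds the flux, the scaling assumption then bounds the removed energy, and this turns weak convergence into strong convergence. No K\'arm\'an--Howarth--Monin relation, pressure, or compactness theorem for correlation measures is needed.
\end{abstract}

\maketitle

\section{Introduction}

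The velocity $u$ and the pressure $p$ of an incompressible fluid with viscosity $\eps>0$ obey the Navier--Stokes equations
\begin{equation}\label{eq:ns}
\partial_t u+\Div(u\otimes u)+\nabla p=\eps\Delta u,\qquad \Div u=0.
\end{equation}
We pose them on the torus $D=\R^d/\mathbb{Z}^d$, $d\in\{2,3\}$, and on a finite time interval $[0,T]$, and write $U=\R^d$ for the phase space. Setting $\eps=0$ gives the Euler equations.

As $\eps\to0$, the energy inequality provides only weak compactness in $L^2$, which does not control the product $u\otimes u$. One may then settle for a measure-valued limit, as DiPerna and Majda \cite{DM} did for individual solutions and Chae \cite{Chae} for statistical ones. Alternatively, one may add a hypothesis suggested by turbulence theory. Chen and Glimm \cite{CG} obtain weak Euler solutions from a bound on the energy spectrum, and Constantin and Vicol \cite{CV} and Drivas and Nguyen \cite{DN} from bounds on the second order structure function.

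Such hypotheses are most natural for ensembles of flows. An ensemble can be described by probability measures on $L^2$ that solve a Liouville equation, following Foia\c{s} and Prodi \cite{Foias,FP,FRT}, or by multi-point correlation measures \cite{FLM} that solve the Friedman--Keller hierarchy. Fjordholm, Mishra and Weber \cite[Theorem 4.8]{FMW} passed to the limit $\eps\to0$ for solutions of either kind. Their hypothesis, called \emph{weak statistical scaling}, is an inequality $S^2_\|\leq C|S^3_\||^\alpha$ between the second and third order longitudinal structure functions. The theorem has recently been applied in the analysis of numerical methods \cite{GRS}.

The proof in \cite{FMW} first shows that the two kinds of solutions are equivalent. Following \cite{BCPW}, it then derives a tensorial K\'arm\'an--Howarth--Monin relation, shows that its pressure terms cancel, and integrates two radial differential equations to bound $S^3_\|$. An identity of Drivas \cite{Drivas}, derived from the equations of motion, passes from longitudinal to full increments. Finally, a compactness theorem for correlation measures from \cite{FLMW} supplies the limit.

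\emph{The goal of this paper is to prove the same theorem without any of these steps.} We keep the plan of bounding $S^3_\|$ first and $S^2_\|$ second, but carry it out with two identities that hold for a single divergence free field. For $d=3$ they say that its structure functions at scale $r$ are
\begin{equation}\label{eq:intro}
s_2(u,r)=\frac23\int_D u\cdot(u-A_ru)\,dx,\qquad
s_3(u,r)=\frac45\,r\int_D u\otimes u:\nabla M_ru\,dx,
\end{equation}
where $A_r$ is the average over a ball of radius $r$ and $M_r$ is the average with weight proportional to $r^2-|y|^2$. The second integral is the nonlinear term in the balance of the filtered energy $\frac12\int u\cdot M_ru\,dx$, so the energy inequality bounds its mean. By the first identity, the scaling assumption then says that the energy is well approximated by the weakly continuous functional $\int u\cdot A_ru\,dx$. Hence no energy is lost in the weak limit, and the convergence is strong.

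The ingredients have close relatives in earlier work. The first identity in \eqref{eq:intro} is that of Drivas \cite[Lemma 1]{Drivas}; we observe that it needs only $\Div u=0$. For isotropic ensembles, both identities are forms of classical consequences of incompressibility \cite{KH,MY}. Spherical averages were used in place of isotropy in \cite{NT,Hill}, and filtered energy balances in \cite{CET,DR,Eyink}. Closest to the second identity is the balance at a fixed scale from which Novack \cite{Novack} derives the $4/5$ law, by combining longitudinal and transverse tensor kernels. Our contribution here is the direct derivation of \eqref{eq:intro} with one scalar kernel. The compactness argument is in the spirit of Lanthaler, Mishra and Par\'es-Pulido \cite{LMP}, who combine a structure function bound with time regularity of transport plans. We need time regularity only for moments, where it can be read off from the equation.

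Sections~\ref{sec:cm} and~\ref{sec:stat} recall correlation measures and statistical solutions. Section~\ref{sec:vv} contains the theorem and its proof, and Section~\ref{sec:disc} a brief discussion. Apart from textbook results, we quote only the correspondence between correlation measures and measures on $L^2$, which is needed to state the theorem.

\section{Correlation measures}\label{sec:cm}

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(D;U)$, and $H\subset L^2$ for the subspace of divergence free fields. We fix an orthonormal basis $(e_j)_{j\in\N}$ of $H$ consisting of constant fields and fields $a\cos(2\pi\kappa\cdot x)$, $a\sin(2\pi\kappa\cdot x)$ with $\kappa\in\mathbb{Z}^d$, $a\perp\kappa$. Thus $-\Delta e_j=\lambda_je_j$ with $\lambda_j\geq0$. For $x\in D^k$ and $\xi\in U^k$ we put $u(x)=(u(x_1),\dots,u(x_k))$ and $\xi^\otimes=\xi_1\otimes\dots\otimes\xi_k$.

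An \emph{observable} is a real function $g(t,x,\xi)$ on $(0,T)\times D^k\times U^k$, measurable in $(t,x)$ and continuous in $\xi$, such that
\begin{equation}\label{eq:obs}
|g(t,x,\xi)|\leq\sum_{J\subset\{1,\dots,k\}}\phi_J\bigl(t,(x_i)_{i\notin J}\bigr)\prod_{i\in J}|\xi_i|^2
\end{equation}
for some $0\leq\phi_J\in L^1((0,T)\times D^{k-|J|})$. For a.e.\ $t$, the map
\begin{equation}\label{eq:G}
G_t\colon L^2\to L^1(D^k),\qquad G_t(u)(x)=g(t,x,u(x)),
\end{equation}
is continuous. Indeed, a convergent sequence in $L^2$ has a subsequence that converges a.e.\ and is dominated by an $L^2$ function, so \eqref{eq:obs} permits dominated convergence. Also by \eqref{eq:obs}, on each ball of $L^2$ we have $\|G_t(u)\|_{L^1}\leq b(t)$ for some $b\in L^1(0,T)$.

\subsection{Definitions}
A \emph{time-dependent correlation measure} $\cm=(\nu^1,\nu^2,\dots)$ consists of probability measures $\nu^k_{t,x}$ on $U^k$, weak-$*$ measurable in $(t,x)\in(0,T)\times D^k$, with the following properties. They are invariant under simultaneous permutations of the $x_i$ and $\xi_i$, and integrating out $\xi_k$ in $\nu^k$ gives $\nu^{k-1}$. The function $t\mapsto\int_D\langle\nu^1_{t,x},|\xi|^2\rangle\,dx$ is essentially bounded, and
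\[
\lim_{r\to0}\int_0^T\!\!\int_D\fint_{B_r(x)}\pair{\nu^2_{t,x,y}}{|\xi_1-\xi_2|^2}\,dy\,dx\,dt=0.
\]
A family $\mu=(\mu_t)$ of Borel probability measures on $L^2$ is \emph{measurable} if $t\mapsto\int F\,d\mu_t$ is measurable for every bounded Borel function $F$. By the monotone class theorem, it suffices to check this on a class of bounded functions that is closed under products and generates the Borel sets.

\begin{theorem}[{\cite[Theorem 2.7]{FLM}, \cite[Section 2]{FLMW}}]\label{thm:dual}
Up to null sets, time-dependent correlation measures $\cm$ correspond one-to-one to measurable families $\mu$ for which $t\mapsto\int\|u\|^2\,d\mu_t$ is essentially bounded. The correspondence is that, for a.e.\ $t$,
\begin{equation}\label{eq:dual}
\int_{D^k}\pair{\nu^k_{t,x}}{g(x,\cdot)}\,dx=\int\!\!\int_{D^k}g(x,u(x))\,dx\,d\mu_t(u)
\end{equation}
for all $k\in\N$ and $g\in L^1(D^k;C_0(U^k))$. The same holds without the time variable.
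\end{theorem}

By truncation and monotone convergence, \eqref{eq:dual} extends to every $g$ that is measurable in $x$ and continuous in $\xi$, provided $g\geq0$ or one side converges absolutely. From now on $\cm$ and $\mu$ are always related in this way.

\section{Statistical solutions}\label{sec:stat}

Throughout, the initial measure $\mu_0$ is concentrated on $\{\|u\|\leq R\}$, and
\[
E_0=\int\|u\|^2\,d\mu_0,\qquad K=\{u\in H:\|u\|\leq R\}.
\]

\subsection{Definitions}
We recall the two solution concepts of \cite[Definitions 3.1 and 3.6]{FMW}.

\begin{definition}\label{def:FK}
Let $\eps\geq0$. A correlation measure $\cm$ solves the \emph{Friedman--Keller system} if
\begin{multline}\label{eq:FK}
\int_0^T\!\!\int_{D^k}\Bigl\langle\nu^k_{t,x},\ \xi^\otimes:\Bigl(\partial_t\varphi+\sum_{i=1}^k\bigl(\xi_i\cdot\nabla_{x_i}+\eps\Delta_{x_i}\bigr)\varphi\Bigr)\Bigr\rangle\,dx\,dt\\
+\int_{D^k}\pair{\nu^k_{0,x}}{\xi^\otimes:\varphi(0,x)}\,dx=0
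\end{multline}
for all $k\in\N$ and all $\varphi\in C^2_c([0,T)\times D^k;U^{\otimes k})$ that are divergence free in each $x_i$, and if for a.e.\ $t$
\begin{equation}\label{eq:div}
\int_{D^k}\pair{\nu^k_{t,x}}{\xi_1\otimes\dots\otimes\xi_\ell\otimes\alpha_{\ell+1}(\xi_{\ell+1})\otimes\dots\otimes\alpha_k(\xi_k):\nabla_{x_1}\cdots\nabla_{x_\ell}\psi}\,dx=0.
\end{equation}
Here $1\leq\ell\leq k$, the $\alpha_j\in C(U;U)$ grow at most quadratically, and $\psi\in H^1(D^k;U^{\otimes(k-\ell)})$ is any function for which the integral makes sense: the displayed derivative lies in $L^2$ and the integral converges absolutely.

It is a \emph{Friedman--Keller statistical solution} if moreover, for a.e.\ $t$,
\begin{equation}\label{eq:enFK}
\int q(\|u\|^2)\,d\mu_t+2\eps\lim_{h\to0}\int_0^t\!\!\int q'(\|u\|^2)\,\|\nabla_hu\|^2\,d\mu_s\,ds\leq\int q(\|u\|^2)\,d\mu_0
\end{equation}
for all polynomials $q$ that are nonnegative and nondecreasing on a sufficiently large interval $[0,R']$. Here $\nabla_h$ is the vector of difference quotients with step $h$, and the second term is omitted if $\eps=0$. (We have written \eqref{eq:enFK} in terms of $\mu$, using \eqref{eq:dual}.)
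\end{definition}

\begin{definition}\label{def:FP}
Let $\eps>0$. A measurable family $\mu$ of probability measures on the mean-zero fields in $H$ is a \emph{Foia\c{s}--Prodi statistical solution} if the following hold for all $t\in[0,T]$. First,
\begin{equation}\label{eq:FP}
\int\Phi\,d\mu_t=\int\Phi\,d\mu_0+\int_0^t\!\!\int\bigl(u\otimes u-\eps\nabla u,\nabla\Phi'(u)\bigr)\,d\mu_s\,ds
\end{equation}
for every $\Phi(u)=\phi((u,g_1),\dots,(u,g_k))$ with $\phi\in C^1_c(\R^k)$ and mean-zero $g_i\in H\cap H^1$. Second,
\begin{equation}\label{eq:enFP}
\int q(\|u\|^2)\,d\mu_t+2\eps\int_0^t\!\!\int q'(\|u\|^2)\,\|\nabla u\|^2\,d\mu_s\,ds\leq\int q(\|u\|^2)\,d\mu_0
\end{equation}
for every nonnegative, nondecreasing $q\in C^1(\R)$ with bounded derivative. Finally, the first term of \eqref{eq:enFP} is right-continuous at $t=0$.
\end{definition}

\subsection{Properties common to both solution concepts}
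We use only three properties of these solutions, and each is immediate from either definition. A \emph{monomial} is a function $P(u)=(u,e_{j_1})\cdots(u,e_{j_k})$. We set
\[
\Lop_\eps P(u)=\sum_{i=1}^k\Bigl[(u\otimes u,\nabla e_{j_i})-\eps\lambda_{j_i}(u,e_{j_i})\Bigr]\prod_{l\neq i}(u,e_{j_l}).
\]
By \eqref{eq:dual}, equation \eqref{eq:FK} for the \emph{product test function} $\varphi=\theta(t)\,e_{j_1}(x_1)\otimes\dots\otimes e_{j_k}(x_k)$ reads
\[
\int_0^T\!\!\int\bigl(\theta'P+\theta\,\Lop_\eps P\bigr)\,d\mu_t\,dt+\theta(0)\int P\,d\mu_0=0.
\]
For measures with uniformly bounded support, this holds for all $\theta\in C_c^2([0,T))$ if and only if, for a.e.\ $t$,
\begin{equation}\label{eq:mom}
\int P\,d\mu_t=\int P\,d\mu_0+\int_0^t\!\!\int\Lop_\eps P\,d\mu_s\,ds.
\end{equation}

\begin{lemma}\label{lem:common}
Let $\mu$ be a statistical solution of either kind with $\eps>0$. For a.e.\ $t$ we have $\mu_t(K)=1$, identity \eqref{eq:mom} holds for all monomials, and
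\begin{equation}\label{eq:energy}
\int\|u\|^2\,d\mu_t+2\eps\int_0^t\!\!\int\|\nabla u\|^2\,d\mu_s\,ds\leq E_0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Friedman--Keller solutions.} Taking $q(z)=z^k$ in \eqref{eq:enFK} and letting $k\to\infty$ gives $\|u\|\leq R$ for $\mu_t$-a.e.\ $u$. Taking $k=\ell=2$ and $\psi=f(x_1)f(x_2)$ in \eqref{eq:div} gives $\int(u,\nabla f)^2\,d\mu_t=0$ for each of the countably many real Fourier modes $f$. Hence $\mu_t(K)=1$. We have just seen that \eqref{eq:FK} implies \eqref{eq:mom}. The choice $q(z)=z$ and Fatou's lemma give \eqref{eq:energy}, because $\|\nabla u\|\leq\liminf_{h\to0}\|\nabla_hu\|$.

\emph{Foia\c{s}--Prodi solutions.} In \eqref{eq:enFP}, a function $q$ that vanishes exactly on $(-\infty,R^2]$ gives $\mu_t(K)=1$, and one with $q(z)=1+z$ for $z\geq0$ gives \eqref{eq:energy}. If some $e_{j_i}$ is constant, then $P$ and $\Lop_\eps P$ vanish on mean-zero fields. Otherwise \eqref{eq:mom} is \eqref{eq:FP} with $g_i=e_{j_i}$ and a function $\phi$ that equals $z_1\cdots z_k$ near $[-R,R]^k$.
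\end{proof}

\section{Vanishing viscosity limit of statistical solutions of Navier--Stokes}\label{sec:vv}

Let $B$ be the unit ball of $\R^d$ and $\Sph=\partial B$. For $p=2,3$ and $r>0$, the longitudinal structure functions of a field and of a statistical solution are
\begin{gather*}
s_p(u,r)=\fint_{\Sph}\int_D\bigl((u(x+rn)-u(x))\cdot n\bigr)^p\,dx\,dS(n),\\
S^p_\|(\tau,r)=\int_0^\tau\!\!\int s_p(u,r)\,d\mu_t(u)\,dt.
\end{gather*}
By \eqref{eq:energy}, $\mu_t$ is concentrated on $H^1\subset L^3$ for a.e.\ $t$, so $s_3$ is defined almost everywhere.

\subsection{Structure functions of a divergence free field}
Define the filters
\[
A_ru(x)=\fint_Bu(x+ry)\,dy,\qquad M_ru(x)=\frac{d+2}{2}\fint_B(1-|y|^2)\,u(x+ry)\,dy.
\]
Both are convolutions with bounded, even probability densities. Hence $A_r$ is a compact contraction on $L^2$ with $A_ru\to u$ as $r\to0$, and $M_re_j=\sigma_je_j$ with numbers $\sigma_j=\sigma_j(r)\in[-1,1]$. Since $1-|y|^2$ vanishes on $\Sph$, an integration by parts gives
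\begin{equation}\label{eq:gradM}
\nabla M_ru(x)=\frac{d+2}{r}\fint_Bu(x+ry)\otimes y\,dy,\qquad\text{so that}\quad\|\nabla M_ru\|_{L^\infty}\leq C_r\|u\|.
\end{equation}

\begin{lemma}\label{lem:id}
Let $u\in H$ and $r>0$. Then
\begin{align}
s_2(u,r)&=\frac2d\Bigl(\|u\|^2-(u,A_ru)\Bigr),\label{eq:s2}\\
s_3(u,r)&=\frac{12\,r}{d(d+2)}\,\bigl(u\otimes u,\nabla M_ru\bigr)\qquad\text{if also }u\in L^3.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
By mollification we may assume that $u$ is smooth. Put $a=u(x)\cdot n$ and $b=u(x+rn)\cdot n$. The field $y\mapsto u(x+ry)$ is divergence free and $|\Sph|=d\,|B|$. Applying the divergence theorem to $y\mapsto(u(x)\cdot y)^m\,u(x+ry)$ therefore gives
\begin{equation}\label{eq:key}
\fint_{\Sph}a^mb\,dS(n)=\frac md\fint_B(u(x)\cdot y)^{m-1}\;u(x)\cdot u(x+ry)\,dy,\qquad m=1,2.
\end{equation}
Let $[\,\cdot\,]$ denote the mean over $(x,n)\in D\times\Sph$. The substitution $(x,n)\mapsto(x+rn,-n)$ preserves this mean and sends $(a,b)$ to $(-b,-a)$. Translating in $x$ also gives $[b^p]=[a^p]$. Consequently
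\[
s_2=[(b-a)^2]=2[a^2]-2[ab],\qquad s_3=[(b-a)^3]=3[a^2b]-3[ab^2]=6[a^2b].
\]
Now $[a^2]=\|u\|^2/d$, and $[ab]=(u,A_ru)/d$ by \eqref{eq:key} with $m=1$. This proves \eqref{eq:s2}. Comparing \eqref{eq:key} for $m=2$ with \eqref{eq:gradM}, we find $[a^2b]=\frac{2r}{d(d+2)}(u\otimes u,\nabla M_ru)$, which proves \eqref{eq:s3}.
\end{proof}

\subsection{Scaling of the third order structure function}

\begin{lemma}\label{lem:S3}
Every statistical solution of either kind with $\eps>0$ satisfies
\[
|S^3_\|(\tau,r)|\leq\frac{12}{d(d+2)}\,E_0\,r\qquad\text{for all }\tau\in[0,T],\ r>0.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a time at which Lemma~\ref{lem:common} holds, and let $u_N=\sum_{j\leq N}(u,e_j)e_j$. Take $P_j(u)=(u,e_j)^2$ in \eqref{eq:mom}, multiply by $\sigma_j/2$ and sum over $j\leq N$:
\begin{multline*}
\int_0^\tau\!\!\int(u\otimes u,\nabla M_ru_N)\,d\mu_t\,dt\\
=\sum_{j\leq N}\sigma_j\Bigl(\frac12\int P_j\,d\mu_\tau+\eps\lambda_j\int_0^\tau\!\!\int P_j\,d\mu_t\,dt-\frac12\int P_j\,d\mu_0\Bigr).
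\end{multline*}
We have $|\sigma_j|\leq1$, $\sum_jP_j(u)\leq\|u\|^2$ and $\sum_j\lambda_jP_j(u)\leq\|\nabla u\|^2$. By \eqref{eq:energy}, the right-hand side is thus at most $\frac12E_0+\frac12E_0$ in absolute value. By \eqref{eq:gradM}, the integrand on the left is bounded by $C_rR^3$ on $K$ and tends to $(u\otimes u,\nabla M_ru)$ as $N\to\infty$. Dominated convergence and \eqref{eq:s3} give the claim for a.e.\ $\tau$, and continuity in $\tau$ gives it for all $\tau$.
\end{proof}

\subsection{Scaling assumption}
From here on $\eps$ ranges over a sequence tending to zero, and $\mu^\eps$ is a statistical solution with viscosity $\eps$, correlation measure $\cm^\eps$ and structure functions $S^{p,\eps}_\|$. The following is \cite[Assumption 1]{FMW}, which we need only for $\tau=T$.

\begin{assumption}[Weak statistical scaling]\label{ass}
There are $C,\alpha,r_0>0$, independent of $\eps$, such that
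\[
S^{2,\eps}_\|(T,r)\leq C\,\bigl|S^{3,\eps}_\|(T,r)\bigr|^\alpha\qquad\text{for }0<r\leq r_0.
\]
\end{assumption}

Write $Q_r(u)=(u,A_ru)$, so that $Q_r(u)\leq\|u\|^2$. Assumption~\ref{ass}, Lemma~\ref{lem:S3} and \eqref{eq:s2} give a constant $C'$, independent of $\eps$, with
\begin{equation}\label{eq:tail}
\int_0^T\!\!\int\bigl(\|u\|^2-Q_r(u)\bigr)\,d\mu^\eps_t\,dt=\frac d2\,S^{2,\eps}_\|(T,r)\leq C'r^\alpha\qquad\text{for }0<r\leq r_0.
\end{equation}

\subsection{Passage to the limit $\eps\to0$}

\begin{theorem}\label{thm:main}
Let $\mu^\eps$ be Foia\c{s}--Prodi or Friedman--Keller statistical solutions of \eqref{eq:ns} whose common initial measure $\mu_0$ is concentrated on $\{\|u\|\leq R\}$. Suppose that Assumption~\ref{ass} holds. Then there are a subsequence and a measurable family $\mu$ of probability measures on $K$, with correlation measure $\cm$, such that:
\begin{enumerate}[\rm(i)]
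\item For a.e.\ $t$, $\mu^\eps_t\to\mu_t$ in the $2$-Wasserstein distance over $L^2$. For every $k$ and every observable $g$,
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\int_0^T\!\!\int_{D^k}\Bigl|\pair{\nu^{\eps,k}_{t,x}-\nu^k_{t,x}}{g(t,x,\cdot)}\Bigr|\,dx\,dt=0.
\end{equation}
\item For a.e.\ $t$ and all $k$, $\int_{D^k}\langle\nu^k_{t,x},|\xi_1|^2\cdots|\xi_k|^2\rangle\,dx\leq R^{2k}$.
\item $\cm$ solves the Friedman--Keller system \eqref{eq:FK}, \eqref{eq:div} with $\eps=0$ and initial data $\mu_0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 4.8]{FMW}. The convergence obtained there consists of weak-$*$ convergence against $L^1((0,T)\times D^k;C_0(U^k))$ and strong convergence of time integrals of a locally Lipschitz class of observables. Both follow from \eqref{eq:conv}.

\begin{proof}
\emph{Step 1: The weak limit.}
Give $K$ the weak topology. It is then compact and metrizable, and has the same Borel sets as in the norm topology. By the Stone--Weierstrass theorem, the constants and the monomials span a dense subspace of $C(K)$.

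For each monomial $P$, the function $\Lop_\eps P$ is bounded on $K$ uniformly in $\eps$. The right-hand sides of \eqref{eq:mom} for $\mu^\eps$ are therefore uniformly bounded and uniformly Lipschitz on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, they converge along one subsequence for all $P$. Let $t$ belong to the set of full measure on which Lemma~\ref{lem:common} holds for every $\eps$. Then $\int P\,d\mu^\eps_t$ converges for all $P$. By density and the Riesz representation theorem, there is a probability measure $\mu_t$ on $K$ with
\begin{equation}\label{eq:weak}
\int F\,d\mu^\eps_t\to\int F\,d\mu_t\qquad\text{for all }F\in C(K).
\end{equation}
These limits are measurable in $t$, so $\mu$ is measurable, and Theorem~\ref{thm:dual} provides $\cm$. The integral in (ii) equals $\int\|u\|^{2k}\,d\mu_t$, which proves (ii).

\emph{Step 2: The energies converge.}
Let $E^\eps(t)=\int\|u\|^2\,d\mu^\eps_t$ and $E(t)=\int\|u\|^2\,d\mu_t$. Since $A_r$ is compact, $Q_r\in C(K)$. For $r\leq r_0$, \eqref{eq:tail} gives
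\[
\int_0^T|E^\eps-E|\,dt\leq C'r^\alpha+\int_0^T\Bigl|\int Q_r\,d(\mu^\eps_t-\mu_t)\Bigr|\,dt+\int_0^T\!\!\int\bigl(\|u\|^2-Q_r(u)\bigr)\,d\mu_t\,dt.
\]
By dominated convergence, the middle term vanishes as $\eps\to0$ because of \eqref{eq:weak}, and the last term vanishes as $r\to0$ because $A_ru\to u$. Thus $E^\eps\to E$ in $L^1(0,T)$. Along a further subsequence, $E^\eps(t)\to E(t)$ for a.e.\ $t$.

\emph{Step 3: The convergence is strong.}
Fix such a $t$. By \eqref{eq:weak} and Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, there are $K$-valued random variables $X^\eps$ and $X$ on one probability space, with laws $\mu^\eps_t$ and $\mu_t$, such that $X^\eps\rightharpoonup X$ almost surely. By bounded convergence $\E(X^\eps,X)\to E(t)$, and so
\begin{equation}\label{eq:strong}
\E\|X^\eps-X\|^2=E^\eps(t)+E(t)-2\,\E(X^\eps,X)\to0.
\end{equation}
This is the Wasserstein convergence. Let $g$ be an observable and $G_t$ the map \eqref{eq:G}. Applying \eqref{eq:dual} to $\chi(x)g(t,x,\xi)$ and taking the supremum over measurable $\chi$ with $|\chi|\leq1$, we get
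\[
\int_{D^k}\Bigl|\pair{\nu^{\eps,k}_{t,x}-\nu^k_{t,x}}{g(t,x,\cdot)}\Bigr|\,dx\leq\E\bigl\|G_t(X^\eps)-G_t(X)\bigr\|_{L^1(D^k)}.
\]
The right-hand side tends to zero by \eqref{eq:strong}, since $G_t$ is norm continuous and bounded on $K$. It is at most $2b(t)$ with $b\in L^1(0,T)$, so dominated convergence in $t$ gives \eqref{eq:conv}.

\emph{Step 4: The limit equations.}
By \eqref{eq:mom}, each $\cm^\eps$ satisfies \eqref{eq:FK} for product test functions. The viscous term is $O(\eps)$, the initial term does not depend on $\eps$, and the remaining integrand is an observable. By \eqref{eq:conv}, $\cm$ satisfies \eqref{eq:FK} with $\eps=0$ for product test functions.

Let $\varphi$ be a general test function. Its Fej\'er means in $x$ are trigonometric polynomials that are divergence free in each $x_i$, so they are finite sums of product test functions. They converge to $\varphi$ in $C^1$. Since $\|u\|_{L^1}\leq\|u\|\leq R$, the left-hand side of \eqref{eq:FK} with $\eps=0$ is continuous in $\varphi$ for the $C^1$ norm. Hence it vanishes for $\varphi$.

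Finally, rewrite \eqref{eq:div} by means of \eqref{eq:dual} and integrate first in $x_1$. This pairs $u\in H$ with a gradient in $L^2$, and so gives zero.
\end{proof}

\begin{remark}
The limit also satisfies \eqref{eq:enFK} with $\eps=0$, so it is a Friedman--Keller statistical solution of the Euler equations. Indeed, drop the viscous term in \eqref{eq:enFK} or \eqref{eq:enFP} and pass to the limit with \eqref{eq:strong}. In the Foia\c{s}--Prodi case, choose a function in \eqref{eq:enFP} that differs from the given polynomial by a constant on $[0,R^2]$.
\end{remark}

\section{Discussion}\label{sec:disc}

The proof separates the roles of the hypotheses. Incompressibility alone gives Lemma~\ref{lem:id}, including the constant $4/5$ when $d=3$. The estimate of Lemma~\ref{lem:S3} uses only the energy inequality and the equations for the squares of the Fourier coefficients. Since the test fields $e_j$ are divergence free, the pressure never appears. The equivalence of the two solution concepts, which is a separate result of \cite{FMW}, is neither used nor reproved.

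Assumption~\ref{ass} enters only in Step 2, where it would be enough to know that
\[
\liminf_{r\to0}\ \limsup_{\eps\to0}\ S^{2,\eps}_\|(T,r)=0.
\]
Theorem~\ref{thm:main} therefore remains true if the scaling inequality is assumed only on an inertial range $\eta_\eps\leq r\leq r_0$ with $\eta_\eps\to0$, in analogy with the deterministic results of \cite{CV,DN}. As in \cite{FMW}, the conclusion is conditional on such an assumption, and no uniqueness of the limit is asserted.

\begin{thebibliography}{99}

\bibitem{BCPW} J.~Bedrossian, M.~Coti Zelati, S.~Punshon-Smith and F.~Weber. A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier--Stokes equations. \emph{Comm. Math. Phys.}, 367:1045--1075, 2019.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{Chae} D.~Chae. The vanishing viscosity limit of statistical solutions of the Navier--Stokes equations, I and II. \emph{J. Math. Anal. Appl.}, 155:437--484, 1991.

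\bibitem{CG} G.-Q.~Chen and J.~Glimm. Kolmogorov's theory of turbulence and inviscid limit of the Navier--Stokes equations in $\R^3$. \emph{Comm. Math. Phys.}, 310:267--283, 2012.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem{CV} P.~Constantin and V.~Vicol. Remarks on high Reynolds numbers hydrodynamics and the inviscid limit. \emph{J. Nonlinear Sci.}, 28:711--724, 2018.

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda. Oscillations and concentrations in weak solutions of the incompressible fluid equations. \emph{Comm. Math. Phys.}, 108:667--689, 1987.

\bibitem{Drivas} T.~D.~Drivas. Self-regularization in turbulence from the Kolmogorov 4/5-law and alignment. \emph{Phil. Trans. R. Soc. A}, 380, 2022. arXiv:2111.03493.

\bibitem{DN} T.~D.~Drivas and H.~Q.~Nguyen. Remarks on the emergence of weak Euler solutions in the vanishing viscosity limit. \emph{J. Nonlinear Sci.}, 29:709--721, 2019.

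\bibitem{DR} J.~Duchon and R.~Robert. Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations. \emph{Nonlinearity}, 13:249--255, 2000.

\bibitem{Eyink} G.~L.~Eyink. Local 4/5-law and energy dissipation anomaly in turbulence. \emph{Nonlinearity}, 16:137--145, 2003.

\bibitem{FLM} U.~S.~Fjordholm, S.~Lanthaler and S.~Mishra. Statistical solutions of hyperbolic conservation laws: foundations. \emph{Arch. Ration. Mech. Anal.}, 226:809--849, 2017.

\bibitem{FLMW} U.~S.~Fjordholm, K.~Lye, S.~Mishra and F.~Weber. Statistical solutions of hyperbolic systems of conservation laws: numerical approximation. \emph{Math. Models Methods Appl. Sci.}, 30:539--609, 2020.

\bibitem{FMW} U.~S.~Fjordholm, S.~Mishra and F.~Weber. On the vanishing viscosity limit of statistical solutions of the incompressible Navier--Stokes equations. arXiv:2110.04674, 2021.

\bibitem{Foias} C.~Foia\c{s}. Statistical study of Navier--Stokes equations, I. \emph{Rend. Sem. Mat. Univ. Padova}, 48, 1972.

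\bibitem{FP} C.~Foia\c{s} and G.~Prodi. Sur les solutions statistiques des \'equations de Navier--Stokes. \emph{Ann. Mat. Pura Appl.}, 111:307--330, 1976.

\bibitem{FRT} C.~Foia\c{s}, R.~M.~S.~Rosa and R.~Temam. Properties of time-dependent statistical solutions of the three-dimensional Navier--Stokes equations. \emph{Ann. Inst. Fourier}, 63:2515--2573, 2013.

\bibitem{GRS} J.~L.~Grafen, T.~Rohner and S.~Simonis. Computing statistical Euler limits of the Navier--Stokes equations in three dimensions. arXiv:2608.23786, 2026.

\bibitem{Hill} R.~J.~Hill. Exact second-order structure-function relationships. \emph{J. Fluid Mech.}, 468:317--326, 2002.

\bibitem{KH} T.~von K\'arm\'an and L.~Howarth. On the statistical theory of isotropic turbulence. \emph{Proc. R. Soc. Lond. A}, 164:192--215, 1938.

\bibitem{LMP} S.~Lanthaler, S.~Mishra and C.~Par\'es-Pulido. Statistical solutions of the incompressible Euler equations. \emph{Math. Models Methods Appl. Sci.}, 31:223--292, 2021.

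\bibitem{MY} A.~S.~Monin and A.~M.~Yaglom. \emph{Statistical Fluid Mechanics}, volume 2. MIT Press, 1975.

\bibitem{NT} Q.~Nie and S.~Tanveer. A note on third-order structure functions in turbulence. \emph{Proc. R. Soc. Lond. A}, 455:1615--1635, 1999.

\bibitem{Novack} M.~Novack. Scaling laws and exact results in turbulence. \emph{Nonlinearity}, 37, 2024. arXiv:2310.01375.

\end{thebibliography}

\end{document}
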